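\documentclass[12pt]{article}

\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=red,citecolor=blue]{hyperref}

\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\Pb}{\mathbb{P}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\Bad}{\mathrm{Bad}}
\newcommand{\eps}{\varepsilon}

\title{Directed self-affine fractal percolation:\\ phase transition and bounds}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that self-affine fractal percolation has a directed phase if and only if time is subdivided more finely than space. This holds in every dimension, including the plane, and answers a question of Ganguly, Ginsburg and Jing. In the plane, we also find the order at which the directed phase shrinks when the model approaches the self-similar one.
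\end{abstract}

\footnotesize
\noindent{\bf Key words or phrases:} fractal percolation, directed percolation, random self-affine sets, Lipschitz percolation.

\noindent{\bf MSC 2020 subject classifications:} 60K35, 28A80, 82B43.
\normalsize

\tableofcontents

\section{Introduction}

Fractal percolation was proposed by Mandelbrot \cite{Man} as a model of intermittency in turbulence. One tiles space by cubes, keeps each of them independently with probability $p<1$, and repeats the operation on finer and finer grids. The limit set has zero Lebesgue measure. Chayes, Chayes and Durrett \cite{CCD} showed that, in the plane, it still contains macroscopic curves when $p$ is close to $1$. These curves have to backtrack, whatever the value of $p$. There is no up-right crossing of a square \cite{Cha95}, and not even a crossing along which a single coordinate is monotone \cite{CPP}. In every dimension, the limit set is purely unrectifiable \cite{BJJKP}. Such questions have received renewed attention because fractal percolation is the simplest model for the thick points of a log-correlated field: see \cite{DGZ,GGJ}.

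These negative results concern cubes. In the self-affine version of the model \cite{GL,FF}, the coordinates are subdivided at different rates. We work in $\R^d\times\R$, call the last coordinate time, and use at the $n$-th step boxes of width $b^{-n}$ and duration $T^{-n}$, where $b,T\geq2$ are integers. Ganguly, Ginsburg and Jing \cite{GGJ} introduced the directed paths which, at this step, move by one width per duration. For $T>b$ they called the resulting model \emph{unrectifiable directed percolation}. Let $p_c(d,b,T)$ be its critical probability, defined in \eqref{pc} below. They proved that $p_c(d,8,10)\to0$ as $d\to\infty$, and asked whether directed percolation also occurs in low dimensions. They suggested that this should be so for $d\geq2$ and suitable side lengths, and pointed out that the planar question, $d=1$, had been raised by Kolossv\'ary and Troscheit \cite[Question 7.7]{KT}. The purpose of this paper is to give the answer for all values of $d$, $b$ and $T$.

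\subsubsection*{Summary of the results}

Our main result is that, for every $d\geq1$ and all $b,T\geq2$,
\begin{equation}\label{dichotomy}
p_c(d,b,T)<1\quad\Longleftrightarrow\quad T>b .
\end{equation}
This is contained in Theorems \ref{th:upper} and \ref{th:lowerd}. In particular, directed percolation already occurs in the plane with $2\times3$ subdivisions. For $T>b$ and $p$ close to $1$, the limit set almost surely contains the graph of a function $f:\R\to\R^d$ which is locally H\"older continuous with exponent
\begin{equation}\label{alpha}
\alpha=\frac{\log b}{\log T}.
\end{equation}
No larger exponent is possible, even at a single point (Theorem \ref{th:reg}).

We also describe how the directed phase disappears when $T/b$ decreases to $1$. In every fixed dimension, $p_c$ then tends to $1$. In the plane we obtain bounds of matching order: there is a universal constant $c>0$ such that
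\begin{equation}\label{window}
c\Big(1-\frac bT\Big)\;\leq\;1-p_c(1,b,T)\;\leq\;1-\frac bT,\qquad 2\leq b<T\leq 2^b .
\end{equation}
The second inequality holds for all $T\geq b$ and does not rely on the speed limit. We show that for $p\leq b/T$ the planar limit set contains no nonconstant path at all with monotone time coordinate (Theorem \ref{th:lower1}). For $T=b$, this recovers the absence of directed crossings proved in \cite{Cha95,CPP}.

\subsubsection*{Discussion and open questions}

The planar case calls for a comment. A remark in the introduction of \cite{GGJ} states, without proof, that planar fractal percolation with rectangular boxes never has directed connectivity. This is correct for up-right paths, which are monotone in both coordinates: see Remark \ref{rem:upright}. By \eqref{dichotomy}, it does not extend to the paths which define $p_c$. A planar self-affine carpet can be crossed monotonically in the direction of the finer subdivision, and never in the other one. For undirected crossings, in contrast, the two directions have the same critical probability \cite{FF}.

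Our proofs are self-contained, but several ingredients come from earlier work. The construction of paths combines a recursion on good and bad boxes, as in \cite{CCD}, with the Lipschitz surfaces of \cite{DDGHS}. We run the recursion in tubes which follow the curve built so far, and this is what produces the right order in \eqref{window}. The planar lower bound quantifies the observation of \cite{Cha95,CPP} that each scale impedes sideways motion. The lower bound in general dimension uses the fact that each scale forces a path to bend, which also underlies \cite{Cha96,DZ,BJJKP}.

We have not tried to optimize the constant $c$ in \eqref{window}, and we do not know whether $(1-p_c(1,b,T))/(1-b/T)$ converges as $T/b\downarrow1$. For $d\geq2$, we do not determine the order of $1-p_c$. A path can then avoid a hole by moving orthogonally to its current velocity, so that the speeds spent at different scales should add in quadrature. This suggests the order $(1-b/T)^{1/2}$, which we leave as a question.

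\subsubsection*{Plan of the paper}

Section \ref{sec:setup} defines the model. In Section \ref{sec:reg}, we show that directed paths are necessarily rough. Section \ref{sec:upper} contains the construction of such paths, and Section \ref{sec:lower} the obstructions to their existence.

\section{Setup}\label{sec:setup}

\subsection{Notation}

We fix integers $d\geq1$ and $b,T\geq2$ and a parameter $p\in(0,1)$. We set $q=1-p$ and define $\alpha$ by \eqref{alpha}. Points of $\R^d\times\R$ are written $(x,t)$, the Euclidean norm is $|\cdot|$, and $\N=\{0,1,2,\dots\}$. The letters $c,C$ denote positive constants which need not be the same at each occurrence.

\subsection{Self-affine fractal percolation}

For $n\in\N$, a \emph{column} of level $n$ is a cube $b^{-n}(z+[0,1]^d)$ with $z\in\Z^d$, and a \emph{layer} of level $n$ is an interval $T^{-n}[i,i+1]$ with $i\in\Z$. A \emph{box} of level $n$ is the product of a column and a layer of that level. Each box of each level is \emph{retained} with probability $p$ and \emph{deleted} otherwise, independently of all the others. Following \cite{GGJ}, we let $A^{(n)}$ be the union of the retained boxes of level $n$ and define the closed sets
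\[
A_n=\bigcap_{j=0}^nA^{(j)},\qquad A=\bigcap_{n\geq0}A_n .
\]
Their joint law is invariant under integer translations and under the reflection of any coordinate. The map $S(x,t)=(bx,Tt)$ sends boxes of level $n+1$ to boxes of level $n$. Hence
\begin{equation}\label{scaling}
S^j\Big(\bigcap_{n\geq j}A^{(n)}\Big)\text{ has the law of }A\text{ and contains }S^j(A).
\end{equation}

\subsection{Directed paths and the critical probability}

A \emph{directed arc} is the graph $\{(f(t),t):t\in I\}$ of a continuous function $f:I\to\R^d$ on a nondegenerate interval $I$. We identify the arc with $f$. It is a \emph{lattice path of level $n$} if $I$ is a union of layers of level $n$, if $f$ maps their endpoints into $b^{-n}\Z^d$, and if on each of these layers $f$ is affine with increment in $\{\pm b^{-n}e_1,\dots,\pm b^{-n}e_d\}$. Such a path has speed $(T/b)^n$.

Let $\theta(n,L)$ be the probability that $A_n$ contains a lattice path of level $n$ which meets both the $\ell^1$-sphere of radius $1$ and the $\ell^1$-sphere of radius $L$ around the origin of $\R^{d+1}$. The critical probability of \cite{GGJ} is
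\begin{equation}\label{pc}
p_c(d,b,T)=\inf\Big\{p\in(0,1):\ \inf_{n\geq1}\inf_{L\geq1}\theta(n,L)>0\Big\},
\end{equation}
with $\inf\emptyset=1$. We will bound it from below through the next observation.

\begin{lemma}\label{lem:konig}
If $\inf_L\theta(n,L)>0$, then with positive probability $A_n$ contains a lattice path of level $n$ defined on $[0,\infty)$.
\end{lemma}

\begin{proof}
The events defining $\theta(n,L)$ decrease with $L$. On their intersection, $A_n$ contains arbitrarily long lattice paths through one of the finitely many lattice edges which meet the unit sphere. By K\"onig's lemma, it contains a lattice path defined on a half-line. We conclude by the invariance under reflection and integer translations of time.
\end{proof}

\section{Regularity of directed arcs}\label{sec:reg}

We first show that a directed arc in $A$ cannot stay long in one column. For $T>b$, this identifies the best regularity that a construction can achieve.

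\begin{theorem}\label{th:reg}
Assume $T>b$. Almost surely, every directed arc contained in $A$ has infinite length, and at no point is it H\"older continuous with an exponent larger than $\alpha$.
\end{theorem}

\begin{proof}
Fix $r\in\N$. Suppose that a directed arc $f$ in $A\cap[-r,r]^{d+1}$ has oscillation less than $b^{-n}$ on an interval $[s,s+n^2T^{-n}]$. Take a column of level $n$ which contains $f(s)$. During this interval, $f$ stays in the interior of the union of this column and its neighbours, that is, of $3^d$ columns. The interval contains $n^2-1$ consecutive layers of level $n$, and in each of them one of the $3^d$ corresponding boxes is retained. The probability that such a column and such layers exist is at most
\[
C_r\,(b^dT)^n\,\big(1-q^{3^d}\big)^{n^2-1},
\]
which is summable in $n$. So, almost surely, for every $r$ and all large $n$, each directed arc in $A\cap[-r,r]^{d+1}$ oscillates by at least $b^{-n}$ on each subinterval of length $n^2T^{-n}$ of its domain. Its length is therefore at least $cn^{-2}(T/b)^n$, which tends to infinity. The second claim follows because $(n^2T^{-n})^\beta=o(b^{-n})$ for $\beta>\alpha$.
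\end{proof}

\section{Upper bounds on the critical probability}\label{sec:upper}

In this section we construct directed paths. The tool that we use at a single scale comes from \cite{DDGHS}, and we recall it first.

\subsection{Reminder on Lipschitz percolation}

Let $\cL$ be the set of functions $\xi:\Z\to\N$ such that $|\xi(u+1)-\xi(u)|\leq1$ for all $u$. We extend them to $\R$ by linear interpolation.

Suppose that some sites of $\Z\times\N$ are declared \emph{closed}. A \emph{ladder} is a finite sequence of distinct sites of $\Z\times\N$ which starts in $\Z\times\{0\}$ and has only steps of the following two kinds:
\begin{itemize}
\item from a closed site $(u,v)$ to $(u,v+1)$;
\item from any site $(u,v)$ with $v\geq1$ to $(u\pm1,v-1)$.
\end{itemize}
At least half of the steps of a ladder are of the first kind, since it ends at a nonnegative height. We define the \emph{envelope} by
\[
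\xi(u)=\sup\{v:\ \text{some ladder ends at }(u,v)\}\in\N\cup\{\infty\}.
\]

\begin{lemma}\label{lem:envelope}
If the envelope $\xi$ is finite everywhere, then $\xi\in\cL$ and none of the sites $(u,\xi(u))$ is closed.
\end{lemma}

\begin{proof}
By loop erasure, the set of endpoints of ladders is stable under allowed steps. If $(u,\xi(u))$ were closed, then $(u,\xi(u)+1)$ would be an endpoint, which is impossible. A step of the second kind shows that $\xi(u\pm1)\geq\xi(u)-1$.
\end{proof}

\subsection{The upper bound}

\begin{theorem}\label{th:upper}
Let $T>b\geq2$. There exist $q_0>0$ and $C<\infty$, depending only on $b$ and $T$, such that the following holds for all $d\geq1$ and $q\leq q_0$.
\begin{enumerate}
\item[(i)] We have $\theta(n,L)\geq2/5$ for all $n,L\geq1$. In particular, $p_c(d,b,T)\leq1-q_0$.
\item[(ii)] Almost surely, $A$ contains a directed arc $f:\R\to\R^d$ such that $|f(t)-f(s)|\leq C|t-s|^\alpha$ whenever $|t-s|\leq1$.
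\item[(iii)] With positive probability, $A$ contains an $\alpha$-H\"older directed arc $f:[0,1]\to[0,1]^d$.
\end{enumerate}
If moreover $T\leq2^b$, one can take $q_0=c(1-b/T)$ with a universal constant $c>0$.
\end{theorem}

Here is the idea of the proof. At level $n$, measure speeds in columns per layer. A given curve runs into a deleted box of this level about once every $1/q$ layers. To avoid these boxes, it should be enough to add a correction whose speed is of order $q$. In the units of level $n+j$, this speed is only of order $q(b/T)^j$. The corrections of all the previous levels therefore add up to a speed of order
\[
q\sum_{j\geq0}(b/T)^j=\frac q{1-b/T},
\]
and a lattice path can follow the curve if this is at most $1$. It remains to ensure that a correction does not push the curve into a hole of a coarser level. For this, we treat the rare places where a large correction would be needed as additional holes of the previous level.

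We now fix the parameters. The levels will be treated in groups of $k$, with $k=1$ when $b$ is large and $T\leq2^b$. Set
\begin{equation}\label{param}
B=b^k,\qquad M=T^k,\qquad H=\Big\lceil\frac1{1-B/M}\Big\rceil\geq2,\qquad \eps=3^{-6}\,24^{-338}.
\end{equation}
We will work under two assumptions:
\begin{enumerate}
\item[(A1)] $B\geq4$ and $(2M+1)\,8^{-B}\leq\eps/2$;
\item[(A2)] $21Hq\sum_{j=0}^{k-1}(bT)^j\leq\eps/2$.
\end{enumerate}
For $m\in\N$, the boxes of levels $km,\dots,km+k-1$ are said to be of \emph{stage} $m$. The units of space and time at stage $m$ are
\[
w_m=B^{-m},\qquad h_m=HM^{-m}.
\]
For $\xi\in\cL$, write $\xi^{[m]}(t)=w_m\,\xi(t/h_m)$. Let $\cG_m$ be the set of functions $\sum_{l=0}^m\xi_l^{[l]}$ with $\xi_0,\dots,\xi_m\in\cL$, and let $\cG_{-1}=\{0\}$. By the choice of $H$, for $m\geq0$ every $g\in\cG_m$ satisfies
\begin{equation}\label{lip}
\mathrm{Lip}(g)\leq\frac1H\sum_{l=0}^m\Big(\frac MB\Big)^l\leq\Big(\frac MB\Big)^m .
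\end{equation}
Theorem \ref{th:upper} will be deduced from the following statement.

\begin{proposition}\label{prop:tube}
Let $d=1$ and $T>b$, and assume (A1) and (A2). For every $N\in\N$, there are random functions $\xi_0\in\cL$ and $g\in\cG_N$ such that
\begin{equation}\label{tail}
\Pb(\xi_0(u)\geq j)\leq(3/5)^j,\qquad u\in\Z,\ j\geq1,
\end{equation}
and such that, almost surely,
\begin{enumerate}
\item[(a)] the tube $\{(x,t):|x-g(t)|\leq2w_N\}$ meets no deleted box of level less than $k(N+1)$;
\item[(b)] $0\leq g(t)-\xi_0(t/H)\leq1$ for all $t$;
\item[(c)] $|g(t)-g(s)|\leq2B|t-s|^\alpha$ whenever $|t-s|\leq1$.
\end{enumerate}
\end{proposition}

\begin{proof}[Proof of Theorem \ref{th:upper}, given Proposition \ref{prop:tube}]
For fixed $b$ and $T$, (A1) holds when $k$ is large, and then (A2) holds when $q$ is small. This defines $q_0$. Suppose now that $T\leq2^b$. If $b$ exceeds a universal constant, (A1) holds with $k=1$. Then $H\leq2/(1-b/T)$, so (A2) follows from $q\leq\eps(1-b/T)/84$. Only finitely many pairs $(b,T)$ with $T\leq2^b$ remain, and they are covered by decreasing the constant $\eps/84$. This gives the last assertion of the theorem.

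The boxes whose columns are of the form $J\times[0,b^{-n}]^{d-1}$ define a copy of the planar model. It is contained in the intersection of our sets with the plane $\{x_2=\dots=x_d=0\}$. Hence we may assume $d=1$.

(i) Apply the proposition with $N=\lfloor n/k\rfloor$. By (a), the tube lies in $A_n$. By \eqref{tail} and (b), we have $g(0)\in[0,1]$ with probability at least $2/5$. Let us work on this event. The function $g$ is affine on each layer of level $n$, because $h_0,\dots,h_N$ are multiples of $T^{-n}$. By \eqref{lip}, it varies by at most $(T/b)^{kN}T^{-n}\leq b^{-n}$ on such a layer.

Choose $x_0\in b^{-n}\Z\cap[0,1]$ with $|x_0-g(0)|\leq b^{-n}$. If $|x_i-g(iT^{-n})|\leq b^{-n}$, then $|x_i-g((i+1)T^{-n})|\leq2b^{-n}$. So one of the two points $x_i\pm b^{-n}$ is within $b^{-n}$ of $g((i+1)T^{-n})$, and we call it $x_{i+1}$. This defines a lattice path on $[0,\infty)$ which stays within $b^{-n}\leq w_N$ of $g$, and hence in $A_n$. It starts in the closed unit $\ell^1$-ball and is unbounded, so it meets every sphere of radius at least $1$.

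(ii) Let $E_N$ be the event that $A_N$ contains a directed arc $f:\R\to\R$ with $f(0)\in[0,1]$ which satisfies the bound (c). Such functions form a compact set for locally uniform convergence. Therefore $E_N$ is a closed set of configurations, and on $\bigcap_NE_N$ the set $A$ contains an arc of the same kind. The events $E_N$ decrease and have probability at least $2/5$. So the event in (ii), with $C=2B$, has positive probability. It is invariant under the translation $x\mapsto x+1$, which acts as a Bernoulli shift. Its probability is therefore $1$.

(iii) Choose $j$ such that $(T^j+1)(3/5)^{b^j}\leq1/2$. By \eqref{tail}, with probability at least $1/2$ we have $\xi_0(u)\leq b^j-1$ for $u=0,\dots,T^j$. By (b), $g$ then maps $[0,T^j]$ into $[0,b^j]$. Letting $N\to\infty$ as in (ii), we see that $A$ contains an $\alpha$-H\"older arc $[0,T^j]\to[0,b^j]$ with probability at least $1/2$. By \eqref{scaling}, $\bigcap_{n\geq j}A^{(n)}$ contains an $\alpha$-H\"older arc $[0,1]\to[0,1]$ with the same probability. Independently of this, all the boxes of level less than $j$ in $[0,1]^2$ are retained with positive probability.
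\end{proof}

\subsection{Proof of Proposition \ref{prop:tube}}

We fix $N$ for the whole proof and omit it from the notation.

\subsubsection*{Step 1: Bad events and their locality}

We define events $\Bad_m(g,i)$ for $0\leq m\leq N$, $i\in\Z$ and deterministic $g\in\cG_m$, by downward induction on $m$. Let
\[
U_m(g,i)=\{(x,t):\ |t-ih_m|\leq h_m,\ |x-g(t)|\leq2w_m\}.
\]
\begin{itemize}
\item $\Bad_N(g,i)$ is the event that $U_N(g,i)$ meets a deleted box of stage $N$.
\item Let $-1\leq m<N$ and $g\in\cG_m$. A site $(u,v)\in\Z\times\N$ is \emph{$(m,g)$-closed} if $\Bad_{m+1}(g+\xi^{[m+1]},u)$ occurs for some $\xi\in\cL$ with $\xi(u)=v$. Ladders for this set of closed sites are called $(m,g)$-ladders.
\item For $0\leq m<N$, $\Bad_m(g,i)$ is the event that $U_m(g,i)$ meets a deleted box of stage $m$, or that an $(m,g)$-ladder with $B$ steps starts from some site $(u,0)$ with $|u-iM|\leq M$.
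\end{itemize}

\begin{lemma}\label{lem:local}
\begin{enumerate}
\item[1)] The event $\Bad_m(g,i)$ depends on $g$ only through its restriction to $[(i-3)h_m,(i+3)h_m]$. It is determined by the states of the boxes of level at least $km$ which meet
\[
D_m(g,i)=\{(x,t):\ |t-ih_m|\leq3h_m,\ |x-g(t)|\leq2w_m\}.
\]
\item[2)] The event that $(u,v)$ is $(m,g)$-closed is a union of at most $3^6$ events $\Bad_{m+1}(\cdot,u)$. It depends on $g$ only through its restriction to $[(u-3)h_{m+1},(u+3)h_{m+1}]$. It is determined by the states of the boxes of level at least $k(m+1)$ which meet
\[
R(u,v)=\{(x,t):\ |t-uh_{m+1}|\leq3h_{m+1},\ |x-g(t)-vw_{m+1}|\leq5w_{m+1}\}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Claim 1) is clear for $m=N$. Assume it for $m+1$. A function $\xi\in\cL$ with $\xi(u)=v$ has at most $3^6$ possible restrictions to $[u-3,u+3]$, and $|\xi-v|\leq3$ on this interval. Thus $D_{m+1}(g+\xi^{[m+1]},u)\subset R(u,v)$, and 2) follows for $m$.

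Now let $m\geq0$. The ladders in the definition of $\Bad_m(g,i)$ only involve the states of sites with $|u-iM|\leq M+B$ and $v\leq B-1$. Since $M>B\geq4$, we have
\[
(M+B+3)h_{m+1}\leq3h_m,\qquad (B+4)w_{m+1}\leq2w_m .
\]
As $ih_m=iMh_{m+1}$, the time interval of such a site is contained in $[(i-3)h_m,(i+3)h_m]$, and $R(u,v)\subset D_m(g,i)$. Also $U_m(g,i)\subset D_m(g,i)$. This proves 1) for $m$.
\end{proof}

\subsubsection*{Step 2: The recursive estimate}

\begin{lemma}\label{lem:prob}
For $0\leq m\leq N$, $g\in\cG_m$ and $i\in\Z$,
\begin{equation}\label{pbad}
\Pb(\Bad_m(g,i))\leq\eps .
\end{equation}
For $-1\leq m<N$, $g\in\cG_m$, $u\in\Z$ and $n\geq1$,
\begin{equation}\label{pladder}
\Pb\big(\text{an $(m,g)$-ladder with $n$ steps starts from }(u,0)\big)\leq8^{-n}.
\end{equation}
\end{lemma}

\begin{proof}
We start by counting the boxes which meet $U_m(g,i)$. The time interval of this set meets $2H+2$ layers of level $km$. On each of them $g$ varies by at most $w_m$, by \eqref{lip}. So the part of $U_m(g,i)$ in one layer projects into an interval of length $5w_m$, which meets at most $7$ columns of level $km$. This makes at most $14(H+1)\leq21H$ boxes of level $km$, and each contains $\sum_{j<k}(bT)^j$ boxes of stage $m$. By (A2),
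\begin{equation}\label{phit}
\Pb\big(U_m(g,i)\text{ meets a deleted box of stage }m\big)\leq\eps/2 .
\end{equation}
In particular, \eqref{pbad} holds for $m=N$.

Assume \eqref{pbad} for $m+1$ and fix $g\in\cG_m$. By Lemma \ref{lem:local}, each site is $(m,g)$-closed with probability at most $3^6\eps=24^{-338}$. Consider a box of level at least $k(m+1)$. Its duration is at most $M^{-m-1}\leq h_{m+1}$. By \eqref{lip}, or trivially if $m=-1$, the function $(x,t)\mapsto x-g(t)$ varies on it by at most $2w_{m+1}$. So the box cannot meet both $R(u,v)$ and $R(u',v')$ when $\max(|u-u'|,|v-v'|)\geq13$. It follows that the sites in one residue class modulo $13\Z^2$ have mutually independent states.

A ladder with $n$ steps from a given site has at most $3^n$ possible shapes. Each shape requires at least $n/2$ prescribed distinct sites to be closed, and at least $n/(2\cdot13^2)=n/338$ of them lie in the same residue class. The probability in \eqref{pladder} is thus at most $3^n\,24^{-n}=8^{-n}$. If $m\geq0$, we combine this with \eqref{phit} and (A1) to get
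\[
\Pb(\Bad_m(g,i))\leq\eps/2+(2M+1)8^{-B}\leq\eps,
\]
which closes the induction.
\end{proof}

\subsubsection*{Step 3: Construction of the curve}

Let $\xi_0$ be the envelope of the $(-1,0)$-ladders. If $\xi_0(u)\geq j$, then for some $n\geq j$ a ladder with $n$ steps starts within distance $n$ of $(u,0)$. By \eqref{pladder} and $2n+1\leq3^n$,
\[
\Pb(\xi_0(u)\geq j)\leq\sum_{n\geq j}(2n+1)8^{-n}\leq\frac85\Big(\frac38\Big)^j\leq\Big(\frac35\Big)^j .
\]
This is \eqref{tail}. In particular, $\xi_0$ is almost surely finite everywhere. The rest of the proof is deterministic, on this event.

Call $g\in\cG_m$ \emph{$m$-good} if none of the events $\Bad_m(g,i)$, $i\in\Z$, occurs. By Lemma \ref{lem:envelope} and the definition of closed sites, $g_0=\xi_0^{[0]}$ is $0$-good. Suppose that $m<N$ and that $g_m$ is $m$-good. Then there is no $(m,g_m)$-ladder with $B$ steps, and hence no longer one. The envelope $\xi_{m+1}$ of these ladders is therefore bounded by $B-1$. By Lemma \ref{lem:envelope} again,
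\[
g_{m+1}=g_m+\xi_{m+1}^{[m+1]}
\]
is $(m+1)$-good. We set $g=g_N$. Since $0\leq g_{m+1}-g_m\leq(B-1)w_{m+1}=w_m-w_{m+1}$, we have
\begin{equation}\label{close}
0\leq g-g_m\leq w_m-w_N,\qquad 0\leq m\leq N .
\end{equation}

The case $m=0$ of \eqref{close} gives (b). Next, \eqref{close} shows that the tube in (a) is contained in $\{|x-g_m(t)|\leq2w_m\}=\bigcup_iU_m(g_m,i)$ for every $m\leq N$. As $g_m$ is $m$-good, this set meets no deleted box of stage $m$. This proves (a).

Finally, let $M^{-m-1}<|t-s|\leq M^{-m}$ with $m\in\N$. If $m\leq N$, then \eqref{lip} and \eqref{close} give
\[
|g(t)-g(s)|\leq|g_m(t)-g_m(s)|+w_m\leq2w_m .
\]
If $m>N$, then \eqref{lip} gives $|g(t)-g(s)|\leq(M/B)^NM^{-m}\leq w_m$. Since $B=M^\alpha$, we have $w_m\leq B|t-s|^\alpha$, and (c) follows. \qed

\section{Lower bounds on the critical probability}\label{sec:lower}

We prove two results in this section. The first one is specific to the plane and allows paths of arbitrary speed.

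\begin{theorem}\label{th:lower1}
Let $d=1$, and let $p\in(0,1)$ satisfy $p\leq b/T$. Almost surely, $A$ contains no nonconstant continuous path whose time coordinate is monotone. Moreover,
\[
p_c(1,b,T)\geq\min(1,b/T).
\]
\end{theorem}

\begin{theorem}\label{th:lowerd}
For every $d\geq1$ and $p\in(0,1)$, there exists $\eta=\eta(d,p)>0$ such that $\inf_{n,L}\theta(n,L)=0$ whenever $T\leq(1+\eta)b$. Consequently, $p_c(d,b,T)=1$ for $T\leq b$, and for fixed $d$ we have $p_c(d,b,T)\to1$ as $T/b\to1$.
\end{theorem}

Together with Theorem \ref{th:upper}, they give \eqref{dichotomy} and \eqref{window}.

\subsection{Lower bound in the plane}

Here $d=1$. We bound the expected distance that an arc can travel to the right in one unit of time. Adding a level multiplies this distance by $T/b$, because of the change of units. It also multiplies it by $p$, because no progress is made when the starting box is deleted. We make this precise with a sequence of random maps.

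\begin{lemma}\label{lem:maps}
There are jointly measurable random maps $\Phi_n:\R\to\R$, $n\in\N$, with the following properties.
\begin{enumerate}
\item[1)] $\Phi_n$ is determined by the states of the boxes of level at most $n$ contained in $\R\times[0,1]$.
\item[2)] Almost surely, for every $x\in\R$ and every directed arc $f:[0,1]\to\R$ in $A_n$ with $f(0)\leq x$, we have $f(1)\leq\Phi_n(x)$.
\item[3)] There exists $\lambda>0$ such that $\sup_x\E[e^{\lambda|\Phi_n(x)-x|}]<\infty$ for all $n$.
\item[4)] The numbers $\mu_n=\sup_x\E[\Phi_n(x)-x]$ satisfy
\begin{equation}\label{drift}
\mu_0\leq\frac pq,\qquad \mu_n\leq\frac{pT}b\,\mu_{n-1}-q^2\quad(n\geq1).
\end{equation}
\end{enumerate}
\end{lemma}

\begin{proof}
For $j\in\Z$, let $Q_j=[j,j+1]\times[0,1]$. Given $x$, write $z=\lfloor x\rfloor$, and let $f$ be as in 2). If $j\geq z$ and $Q_j$ is deleted, then $f$ avoids the interval $(j,j+1)$ at all times in $(0,1)$. Since $f(0)<j+1$, continuity gives $f(1)\leq j$. Likewise, if $Q_{z-1}$ and $Q_z$ are both deleted, then $f$ avoids $(z-1,z+1)$ at these times, and $f(1)\leq z-1$.

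We set
\[
\Phi_0(x)=\min\{j\geq z:\ Q_j\text{ is deleted}\}.
\]
Then $\Phi_0(x)-z$ is geometric with mean $p/q$. This proves all the claims for $n=0$, with any $\lambda\in(0,\log(1/p))$.

Let $n\geq1$. For $0\leq i<T$, the map $(x,t)\mapsto(bx,Tt-i)$ sends the boxes of levels $1,\dots,n$ in $\R\times[i/T,(i+1)/T]$ to the boxes of levels $0,\dots,n-1$ in $\R\times[0,1]$. Let $\Phi^{(i)}$ be the map $\Phi_{n-1}$ computed from this rescaled configuration. The maps $\Phi^{(i)}$ are independent copies of $\Phi_{n-1}$, and they are independent of the boxes of level $0$. Define
\[
\Psi(x)=b^{-1}\,\Phi^{(T-1)}\circ\dots\circ\Phi^{(0)}(bx).
\]
Applying 2) for $n-1$ in the $T$ successive layers, we obtain $f(1)\leq\Psi(x)$. Therefore 1) and 2) hold for
\[
\Phi_n(x)=\begin{cases}
\Psi(x)&\text{if $Q_z$ is retained},\\
z&\text{if $Q_z$ is deleted and $Q_{z-1}$ is retained},\\
z-1&\text{if $Q_z$ and $Q_{z-1}$ are deleted}.
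\end{cases}
\]
By Lemma \ref{lem:iterates}, $\sup_x\E[e^{\lambda|\Psi(x)-x|}]$ is finite and $\E[\Psi(x)-x]\leq(T/b)\mu_{n-1}$. The first fact gives 3). The second one gives
\[
\E[\Phi_n(x)-x]=p\,\E[\Psi(x)-x]+q(z-x)-q^2\leq\frac{pT}b\,\mu_{n-1}-q^2 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lower1}]
Let $pT/b\leq1$. If all the $\mu_n$ with $n\geq1$ were nonnegative, \eqref{drift} would give $\mu_{n+1}\leq\mu_n-q^2$ for all $n\geq1$, which is absurd. Fix $n\geq1$ with $\mu_n<0$.

For an integer $L\geq1$, let $X_L$ be the composition of the independent copies of $\Phi_n$ attached to the layers $[0,1],\dots,[L-1,L]$. Any directed arc $f:[0,L]\to\R$ in $A_n$ with $f(0)\in[0,1]$ satisfies $f(L)\leq X_L(1)$. By Lemma \ref{lem:iterates}, outside an event of probability at most $Ce^{-cL}$, all these arcs have $f(L)<1/2$. By the symmetry $x\mapsto1-x$, outside another such event they all have $f(L)>1/2$. Hence
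\begin{equation}\label{decay}
\Pb\big(A_n\text{ contains a directed arc }f:[0,L]\to\R\text{ with }f(0)\in[0,1]\big)\leq Ce^{-cL}.
\end{equation}
In particular, $A_n$ almost surely contains no directed arc defined on $[0,\infty)$. By Lemma \ref{lem:konig}, $\inf_L\theta(n,L)=0$. This proves the bound on $p_c$.

We now exclude short arcs from $A$. Fix a layer $I$ of some level $l$ and an integer $r\geq1$. Suppose that $A$ contains a directed arc defined on $I$ which starts in $[-r,r]$. For $j\geq l$, its image under $S^j$ has duration $T^{j-l}$ and starts at an integer time, in one of $2rb^j$ unit intervals. By \eqref{scaling} and \eqref{decay}, this has probability at most $2rb^jC\exp(-cT^{j-l})$, which tends to $0$ as $j\to\infty$. There are countably many choices of $I$ and $r$, so almost surely $A$ contains no directed arc.

Next, suppose that $A$ contains a segment $J\times\{t\}$, where $J$ is a given column of level $l$ and $|t|\leq r$. For $j\geq l$, there are then two consecutive layers of level $j$ such that each of the $b^{j-l}$ columns of level $j$ in $J$ carries a retained box in at least one of them. This has probability at most $C_rT^j(1-q^2)^{b^{j-l}}$, which also tends to $0$. So, almost surely, $A$ contains no nondegenerate segment at constant time.

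Finally, consider a nonconstant continuous path in $A$, parametrized by a compact interval, with monotone time coordinate. By the previous paragraph, it is constant on each parameter interval on which its time coordinate is constant. Its image is thus the graph of a function on a nondegenerate interval. This function is continuous, because its graph is compact. The image is therefore a directed arc, and we have excluded these.
\end{proof}

\begin{remark}\label{rem:upright}
For $d=1$ and arbitrary $b,T\geq2$ and $p<1$, the set $A$ almost surely contains no nonconstant path which is monotone in both coordinates. Indeed, after exchanging the coordinates if necessary, we may assume $T\leq b$, and Theorem \ref{th:lower1} applies.
\end{remark}

\subsection{Lower bound in all dimensions}

For $d\geq2$, a deleted box no longer separates its layer, and the previous argument is not available. We show instead that each level adds a fixed amount to the mean square speed of a path. The probabilistic input involves a single level. The \emph{chord} of a function on an interval is the affine function with the same values at the endpoints.

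\begin{lemma}\label{lem:bend}
There exists an integer $K=K(d,p)\geq2$ such that the following holds almost surely. Let $f:[0,\infty)\to\R^d$ be a $2$-Lipschitz directed arc in $A^{(0)}$. Then, for all large integers $L$, at least $L/2$ of the intervals $[iK,(i+1)K]$, $0\leq i<L$, contain a time at which $f$ is at distance more than $5$ from its chord.
\end{lemma}

\begin{proof}
Call such an interval \emph{straight} if $f$ stays within distance $5$ of its chord on it. Let $z_i\in\Z^d$ be the coordinatewise integer part of $f(iK)$. Given $z_0$, there are at most $(4K+3)^{dL}$ possibilities for $(z_1,\dots,z_L)$. Fix one of them, and let $y$ be the piecewise affine function with $y(iK)=z_i$.

Let $t$ be one of the $K$ half-integer times in a straight interval. Then $f(t)\in y(t)+[-6,6]^d$. So, in the layer of level $0$ containing $t$, one of at most $14^d$ prescribed boxes is retained. This has probability at most $\rho=1-q^{14^d}$, and different layers are independent. Hence the probability that some arc with the given $z_0$ has at least $L/2$ straight intervals among the first $L$ is at most
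\[
(4K+3)^{dL}\,2^L\,\rho^{KL/2}.
\]
This is at most $2^{-L}$ if $K$ is large in terms of $d$ and $p$. We conclude by applying the Borel--Cantelli lemma for each $z_0\in\Z^d$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:lowerd}]
Write $\kappa=T/b$, and let $K$ be as in Lemma \ref{lem:bend}. By Lemma \ref{lem:konig}, it is enough to find $n\geq1$ such that $A_n$ almost surely contains no lattice path of level $n$ defined on $[0,\infty)$.

If $\kappa<1$, take $n\geq1$ such that $2K\kappa^n\leq5$. A lattice path of level $n$ has speed $\kappa^n$, so it stays within distance $5$ of its chord on every interval of length $K$. By Lemma \ref{lem:bend}, no such path defined on $[0,\infty)$ lies in $A^{(0)}$.

For $\kappa\geq1$, set
\[
r=\lceil\log_2K\rceil,\qquad n=9K^2r,\qquad \eta=2^{1/n}-1 .
\]
These numbers depend only on $d$ and $p$. Assume $1\leq\kappa\leq1+\eta$, so that $\kappa^n\leq2$. Almost surely, the conclusion of Lemma \ref{lem:bend} holds for each of the sets $S^j(A^{(j)})$, since they have the law of $A^{(0)}$. Suppose that, on this event, $A_n$ contains a lattice path $f:[0,\infty)\to\R^d$ of level $n$. Let $f_j$ be the linear interpolation of $f$ on the mesh $KT^{-j}\N$, and for a large integer $L$ let
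\[
F_j=\frac1{LK}\int_0^{LK}|f_j'(t)|^2\,dt\;\leq\;\kappa^{2n}\leq4 .
\]
The meshes are nested, and $f_j'$ is obtained by averaging $f'$ over the intervals of the $j$-th mesh. By orthogonality,
\begin{equation}\label{orth}
F_{j+r}-F_j=\frac1{LK}\int_0^{LK}|(f_{j+r}-f_j)'(t)|^2\,dt .
\end{equation}

Let $0\leq j\leq n$. The arc $t\mapsto b^jf(T^{-j}t)$ lies in $S^j(A^{(j)})$ and has speed $\kappa^{n-j}\leq2$. So, for $L$ large, at least half of the $LT^j$ intervals of the $j$-th mesh in $[0,LK]$ contain a time at which $|f-f_j|>5b^{-j}$. The function $f-f_j$ is $4\kappa^j$-Lipschitz, and the $(j+r)$-th mesh has spacing $KT^{-j-r}\leq T^{-j}$. Each of these intervals therefore contains a point of the $(j+r)$-th mesh at which $|f_{j+r}-f_j|=|f-f_j|>b^{-j}$. Since $f_{j+r}-f_j$ vanishes at the endpoints of the interval, the Cauchy--Schwarz inequality shows that the interval contributes at least $b^{-2j}T^j/K$ to the integral in \eqref{orth}. Thus
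\[
F_{j+r}-F_j\geq\frac1{LK}\cdot\frac{LT^j}2\cdot\frac{b^{-2j}T^j}K=\frac{\kappa^{2j}}{2K^2}\geq\frac1{2K^2}.
\]
Summing over $j=0,r,\dots,n-r$ gives $F_n\geq9/2$, which contradicts $F_n\leq4$. This proves the first assertion. The consequences for $p_c$ follow because $\theta(n,L)$ is nondecreasing in $p$.
\end{proof}

\appendix

\section{An auxiliary lemma on random maps}

\begin{lemma}\label{lem:iterates}
Let $\Phi^{(0)},\Phi^{(1)},\dots$ be independent copies of a jointly measurable random map $\Phi:\R\to\R$, and set $X_L=\Phi^{(L-1)}\circ\dots\circ\Phi^{(0)}$. Assume that, for some $\mu\in\R$ and $\lambda,\Lambda>0$,
\[
\sup_x\E[\Phi(x)-x]\leq\mu,\qquad \sup_x\E\big[e^{\lambda|\Phi(x)-x|}\big]\leq\Lambda .
\]
Then, for all $x\in\R$ and $L\geq1$,
\[
\E[X_L(x)-x]\leq L\mu,\qquad \E\big[e^{\lambda|X_L(x)-x|}\big]\leq\Lambda^L .
\]
If moreover $\mu<0$, then $\Pb(X_L(x)\geq x-1)\leq Ce^{-cL}$, where $c,C>0$ depend only on $\mu,\lambda,\Lambda$.
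\end{lemma}

\begin{proof}
The map $\Phi^{(L)}$ is independent of $X_L(x)$. The first two bounds thus follow by induction, conditioning on $X_L(x)$. For $0<s\leq\lambda/2$ and $y\in\R$, we have
\[
e^{sy}\leq1+sy+\tfrac12s^2y^2e^{s|y|}\leq1+sy+C_\lambda s^2e^{\lambda|y|}.
\]
If $\mu<0$, we can therefore fix $s$ so small that
\[
\sup_x\E\big[e^{s(\Phi(x)-x)}\big]\leq1+s\mu+C_\lambda\Lambda s^2\leq e^{-c}
\]
for some $c>0$. The same induction gives $\E[e^{s(X_L(x)-x)}]\leq e^{-cL}$, and Markov's inequality yields the last claim.
\end{proof}

\end{document}
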